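\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand\VV{\mathcal{V}}
\newcommand\HH{\mathcal{H}}
\newcommand\CC{\mathcal{C}}
\newcommand\Vv{\mathsf{v}}
\newcommand\Vh{\mathsf{h}}
\newcommand\Ft{\mathsf{ft}}
\newcommand\Bv{\mathsf{bv}}
\newcommand\Sem[1]{[\![#1]\!]}
\newcommand\PC[1]{\mathbin{{}_{#1}\oplus}}
\newcommand\From{\mathrel{{:}{\in}}}
\newcommand\Hint[1]{\text{\small``#1''}}

\begin{document}
\title{Compositional closure for Bayes Risk:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
McIver, Meinicke and Morgan showed that one probabilistic program is securely refined by another exactly when, in every context, the second has the same functional behaviour and no greater Bayes Vulnerability. We give a short proof of their theorem from first principles, for their whole language of contexts.

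\medskip
For completeness we take the best attempt at a refinement, in the least-squares sense. Its errors sum to zero, so after scaling they can be added to a uniform distribution to give a single assignment statement. Unless all the errors vanish, that statement is the distinguishing context. For soundness we need only that programs, read backwards, preserve sublinear functions.

\medskip
Monotonicity of refinement, a prerequisite of the original proof, becomes a corollary. Like the original, our context may write fresh values into the hidden variable; an example shows that the theorem is false without them.
\end{abstract}

\section{Introduction}

We revisit the main theorem of McIver, Meinicke and Morgan \cite{MMM}, which connects two comparisons between a specification $S$ and an implementation $I$. The \emph{elementary} one, $S\preceq I$, asks that the programs agree functionally and that the final secret be no easier to guess after $I$ than after $S$. The \emph{structural} one, refinement $S\sqsubseteq I$, asks that the observations of $I$ be obtainable by splitting and merging those of $S$. The theorem has two halves:
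\begin{description}
\item[Soundness] If $S\sqsubseteq I$ then $\CC(S)\preceq\CC(I)$ for every context $\CC$.
\item[Completeness] If $S\not\sqsubseteq I$ then $\CC(S)\not\preceq\CC(I)$ for some context $\CC$.
\end{description}

\subsection{Testing and refinement for channels}

For channels tested with arbitrary gain functions, the corresponding result is the finite Blackwell--Sherman--Stein theorem \cite{Blackwell}. A witness to the failure of refinement can be found by hyperplane separation \cite{Channels} or by the minimax theorem \cite{Buscemi}. Closest to our argument is that of Chatzikokolakis, Fernandes and Palamidessi \cite{CFP}, who project one channel onto the convex set of refinements of the other and use the residual as a gain function. The idea of using that residual is theirs.

\subsection{Testing and refinement for programs}\label{sPrograms}

For programs, finding a witness is only the first of three tasks.

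The second is to convert the witness into a context, since the only test allowed is a single guess. In \cite{MMM} the normal of the hyperplane is shifted, scaled and given an extra column to make it stochastic; the extra outcome is then dispersed over further values so that no attacker will guess it. Later conversions \cite{Collateral,Correlated} turn a gain function into a correlation with another secret. Buscemi's witness \cite{Buscemi} is already such a correlation, but it chooses its own distribution for the secret, whereas here that distribution is the one output by $S$.

The third task is to show that no context spoils a refinement. In \cite{MMM} that uses a matrix normal form for programs and three lemmas on refinement matrices.

\subsection{Features of this proof: a summary}

Our main observation is that the second task disappears if the first is done by least squares on the programs' outputs. When $e_1,\ldots,e_m$ are the errors of the best attempt at refinement, the context is simply
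\[
 \text{afterwards, replace the secret $h$ by $j$ with probability } \frac{1+e_j(h)}{m}~.
\]
The attempt at refinement is itself an optimal guessing strategy against $S$ in that context, as one sees by moving a little weight between two of its entries. So we need no separation or minimax theorem, no convex set of refinements, and no dummy outcome. The only existence theorem used is that a continuous function on a non-empty compact set has a minimum.

For the third task we reason backwards, borrowing the idea of uncertainty transformers \cite{AHMM} but none of their theory. Three equations suffice, and no refinement of a compound program is ever constructed.

The definitions are in \S\ref{sSem} and \S\ref{sOrders}. The whole proof is \S\ref{sScores}--\S\ref{sComplete}.

\section{A split-state semantics, written with fractions}\label{sSem}

\subsection{Fractions and hyper-distributions}

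There is a visible variable $\Vv$ of finite type $\VV$ and a hidden variable $\Vh$ of finite type $\HH$. A \emph{split-state} is a pair $(v,\delta)$ with $v\in\VV$ and $\delta$ a distribution on $\HH$. A \emph{hyper-distribution} $\Delta$ is a finitely supported distribution on split-states.

A \emph{fraction} is a non-negative vector $\pi$ indexed by $\HH$, and its weight $|\pi|$ is the sum of its entries. We write $\langle v,\pi\rangle$ for a mass $|\pi|$ placed on the split-state $(v,\pi/|\pi|)$, with $\langle v,0\rangle=0$. The \emph{partition of $\Delta$ at $v$} is the list of the non-zero fractions $\Delta(v,\delta)\,\delta$, as $\delta$ varies. Thus $\Delta$ is the sum of $\langle v,\pi\rangle$ over all $v$ and all $\pi$ in its partition at $v$.

\subsection{Programs and contexts}\label{sSyntax}

A program $P$ denotes a function $\Sem{P}$ from split-states to hyper-distributions. We extend it to fractions by scaling: $\Sem{P}(v,t\delta)=t\,\Sem{P}(v,\delta)$ for $t\geq0$. Programs have three forms:
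\begin{align*}
 \Sem{A}(v,\pi) &= \textstyle\sum_{v'}\langle v',\pi A_{vv'}\rangle
   && \text{atomic command}\\
 \Sem{P;Q}(v,\pi) &= \textstyle\sum_{s}\Sem{P}(v,\pi)(s)\;\Sem{Q}(s)
   && \text{composition}\\
 \Sem{P\PC{q}Q}(v,\pi) &= \Sem{P}(v,q_v\pi)+\Sem{Q}(v,(1{-}q_v)\pi)
   && \text{choice.}
\end{align*}
Here entry $(h,h')$ of the matrix $A_{vv'}$ is the probability that $A$ takes $(v,h)$ to $(v',h')$, and $s$ ranges over split-states. The probability of choosing the left branch in state $(v,h)$ is $q_v(h)$, and $q_v\pi$ is the pointwise product.

This is the semantics of \cite[Fig.~1]{MMM} with the normalising factors multiplied through. The atomic commands include \textbf{skip} and all deterministic and probabilistic assignments, such as $\Vh\From D(\Vv,\Vh)$, which draws a new hidden value from the distribution $D(\Vv,\Vh)$. A conditional is a choice in which $q$ is $0/1$-valued.

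A \emph{context} is built in the same three ways, with any number of holes. As in \cite[\S7.1, \S7.3]{MMM}, it may use finitely many fresh hidden values. We make that precise by allowing an atomic command to change the finite type of $\Vh$, so that $A_{vv'}$ need not be square, and by requiring types to match when programs are combined. Soundness will hold for all these contexts. In \S\ref{aFresh} we show that completeness needs the fresh values.

\section{The elementary order and the refinement order}\label{sOrders}

The \emph{overall output distribution} and the \emph{Bayes Vulnerability} of $\Delta$ are
\[
 \Ft(\Delta)(v,h)=\sum_\delta\Delta(v,\delta)\,\delta(h)
 \qquad\text{and}\qquad
 \Bv(\Delta)=\sum_{v,\delta}\Delta(v,\delta)\max_h\delta(h)~.
\]

\begin{definition}[Elementary order]
We write $\Delta_S\preceq\Delta_I$ when $\Ft(\Delta_S)=\Ft(\Delta_I)$ and $\Bv(\Delta_S)\geq\Bv(\Delta_I)$.
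\end{definition}

Refinement \cite[Def.~2]{MMM} cuts each fraction of $\Delta_S$ into non-negative multiples of itself, and then adds the pieces in groups to make the fractions of $\Delta_I$ at the same $v$. Such a procedure is described by the share $r_{ij}$ of the $i$th fraction that ends up in the $j$th group. Accordingly, call $r$ an \emph{allocation} when all $r_{ij}\geq0$ and $\sum_j r_{ij}=1$ for every $i$.

\begin{definition}[Refinement]
We write $\Delta_S\sqsubseteq\Delta_I$ when for every $v$ the partitions $a_1,\ldots,a_n$ of $\Delta_S$ and $b_1,\ldots,b_m$ of $\Delta_I$ at $v$ satisfy
\begin{equation}\label{eRef}
 b_j=\textstyle\sum_i r_{ij}\,a_i \quad (1\leq j\leq m)
\end{equation}
for some allocation $r$.
\end{definition}

Either order holds between programs when it holds between their outputs from every initial split-state. Our goal is the following \cite[Thms.~3, 4]{MMM}.

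\begin{theorem}[Compositional closure]\label{tMain}
For all programs $S,I$ of the same type, $S\sqsubseteq I$ if and only if $\CC(S)\preceq\CC(I)$ for all contexts $\CC$.
\end{theorem}

\section{Proof that $(\sqsubseteq)$ is the compositional closure of $(\preceq)$}

\subsection{Scores, and their transformation by programs}\label{sScores}

A \emph{score} is a real-valued function $f(v,\pi)$ that is sublinear in the fraction $\pi$:
\[
 f(v,t\pi)=t\,f(v,\pi)\ \text{ for $t\geq0$,}
 \qquad
 f(v,\pi+\pi')\leq f(v,\pi)+f(v,\pi')~.
\]
Write $f[\Delta]$ for $\sum_s\Delta(s)f(s)$. This is linear in $\Delta$, and $f[\langle v,\pi\rangle]=f(v,\pi)$, so $f[\Delta]$ is the sum of $f$ over the fractions of $\Delta$. For example, the score $\beta(v,\pi)=\max_h\pi(h)$ has $\beta[\Delta]=\Bv(\Delta)$.

For a program $P$ define $Pf$ by $(Pf)(v,\pi)=f\bigl[\,\Sem{P}(v,\pi)\,\bigr]$. Clearly $f\geq g$ implies $Pf\geq Pg$. Applying $f[\cdot]$ to the three semantic clauses gives
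\begin{equation}\label{eBack}
\begin{aligned}
 (Af)(v,\pi) &= \textstyle\sum_{v'}f(v',\pi A_{vv'})\\
 (P;Q)f &= P(Qf)\\
 ((P\PC{q}Q)f)(v,\pi) &= (Pf)(v,q_v\pi)+(Qf)(v,(1{-}q_v)\pi)~.
\end{aligned}
\end{equation}
Sublinearity is preserved by sums and by linear substitutions in $\pi$. By induction on $P$ we therefore have

\begin{lemma}\label{lScore}
If $f$ is a score then so is $Pf$.
\end{lemma}

\subsection{Soundness}\label{sSound}

Say that $P$ \emph{outscores} $P'$ when $Pf\geq P'f$ for every score $f$.

\paragraph{(A) If $S\sqsubseteq I$ then $S$ outscores $I$.}
By scaling, it is enough to compare the outputs from a split-state. At each $v$ we have from (\ref{eRef}) that
\[
 \textstyle\sum_j f(v,b_j)~\leq~\sum_{i,j}r_{ij}\,f(v,a_i)~=~\sum_i f(v,a_i)~,
\]
and we sum over $v$.

\paragraph{(B) If $S$ outscores $I$ then $\CC(S)$ outscores $\CC(I)$.}
Use induction on $\CC$. A hole is the hypothesis, and an atomic command outscores itself. Suppose that $P,Q$ outscore $P',Q'$ respectively. For choice, add the two inequalities as in (\ref{eBack}). For composition we have
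\[
 P(Qf)~\geq~P(Q'f)~\geq~P'(Q'f)~,
\]
where the second step holds because $Q'f$ is a score (Lemma~\ref{lScore}).

\paragraph{(C) If $P$ outscores $P'$ then $P\preceq P'$.}
The score $\beta$ gives the inequality for $\Bv$. For each $(v_0,h_0)$, the function equal to $\pi(h_0)$ when $v=v_0$ and to $0$ otherwise is linear in $\pi$. So it and its negation are both scores, which gives the equality for $\Ft$.

\medskip
Together the three steps establish

\begin{theorem}[Soundness]\label{tSound}
$S\sqsubseteq I$ implies $\CC(S)\preceq\CC(I)$ for every context $\CC$.
\end{theorem}

\subsection{Completeness}\label{sComplete}

Suppose that from some initial split-state $s$ the programs $S,I$ produce $\Delta_S\not\sqsubseteq\Delta_I$. If $\Ft(\Delta_S)\neq\Ft(\Delta_I)$ then already $S\not\preceq I$; so assume that the two are equal.

Fix a visible value $v$ that is output with non-zero probability, and let $a_1,\ldots,a_n$ and $b_1,\ldots,b_m$ be the partitions of $\Delta_S$ and $\Delta_I$ there. By our assumption $\sum_i a_i=\sum_j b_j$. The allocations form a non-empty compact set, so we can choose an allocation $r$ that minimises
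\[
 E=\textstyle\sum_j e_j\cdot e_j~,
 \qquad\text{where}\quad
 e_j=b_j-\sum_i r_{ij}\,a_i
\]
and the dot is the scalar product. Put $d_j(h)=(1+e_j(h))/m$.

\paragraph{(D) For each $h$, the numbers $d_1(h),\ldots,d_m(h)$ form a distribution.}
They are non-negative because $e_j(h)\geq-\sum_i a_i(h)\geq-1$. They sum to one because $\sum_j e_j=\sum_j b_j-\sum_i a_i=0$.

\paragraph{(E) If $r_{ij}>0$ then $a_i\cdot d_j=\max_k a_i\cdot d_k$.}
For $k\neq j$, moving a small $\varepsilon>0$ from $r_{ij}$ to $r_{ik}$ adds $\varepsilon a_i$ to $e_j$ and subtracts it from $e_k$. That changes $E$ by
\[
 2\varepsilon\,a_i\cdot(e_j-e_k)+2\varepsilon^2\,a_i\cdot a_i~.
\]
By minimality this is non-negative however small $\varepsilon$ is. Hence $a_i\cdot e_j\geq a_i\cdot e_k$, and so $a_i\cdot d_j\geq a_i\cdot d_k$.

\medskip
Do this for every such $v$, and let $K$ be the assignment $\Vh\From D(\Vv,\Vh)$ in which $D(v,h)$ chooses $j$ with probability $d_j(h)$. Here $1,\ldots,m$ name distinct hidden values, fresh if necessary, and $D$ is arbitrary at the $v$'s that are not output.

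By (\ref{eBack}) we have $(K\beta)(v,\pi)=\max_k\pi\cdot d_k$, and the vulnerabilities of $S;K$ and $I;K$ from $s$ are $(K\beta)[\Delta_S]$ and $(K\beta)[\Delta_I]$. We compare the contributions of $v$ to the two, starting with $I$:
\begin{align*}
 &\textstyle\sum_j\max_k b_j\cdot d_k\\
 \geq\quad&\textstyle\sum_j b_j\cdot d_j
   &&\Hint{take $k=j$}\\
 =\quad&\textstyle\sum_{i,j}r_{ij}\,a_i\cdot d_j~+~\sum_j e_j\cdot d_j
   &&\Hint{definition of $e_j$}\\
 =\quad&\textstyle\sum_i\max_k a_i\cdot d_k~+~E/m~.
   &&\Hint{(E); the $e_j$ sum to zero}
\end{align*}
Now $E\geq0$ at every $v$. It is positive at some $v$, since $E=0$ is exactly (\ref{eRef}) and $\Delta_S\not\sqsubseteq\Delta_I$. Summing over $v$, we find that $I;K$ is strictly more vulnerable than $S;K$. We have proved

\begin{theorem}[Completeness]\label{tComplete}
If $S\not\sqsubseteq I$ then either $S\not\preceq I$, or $S;K\not\preceq I;K$ for a single probabilistic assignment $K$ to the hidden variable.
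\end{theorem}

Theorems \ref{tSound} and \ref{tComplete} together give Theorem~\ref{tMain}.

\subsection{Monotonicity, partial order and maximal discrimination}

The other general properties of refinement \cite[Thms.~1, 2, 5]{MMM} now follow quickly. We use the fact that any $\varphi(v,\delta)$ convex in $\delta$ extends to a score $|\pi|\,\varphi(v,\pi/|\pi|)$, taken to be $0$ at $\pi=0$.

\begin{corollary}
Refinement is preserved by all contexts, and is a partial order on program denotations.
\end{corollary}
\begin{proof}
A context placed in a context is again a context, and $(\preceq)$ is reflexive and transitive. So Theorem~\ref{tMain} gives everything except antisymmetry.

If two outputs refine each other then, by the inequality in (A), they agree on all scores. Choose a vector $u$ for which $u\cdot\delta$ is different for each of the finitely many $\delta$'s occurring in them. For a given $v_0$, let $\varphi(v,\delta)$ be $\exp(t\,u\cdot\delta)$ when $v=v_0$ and $0$ otherwise. Exponentials with different rates are linearly independent as functions of $t$, so the two outputs give the same probability to each $(v_0,\delta)$.
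\qed
\end{proof}

\begin{corollary}
If $\CC(S)\preceq\CC(I)$ for all $\CC$ then, in every context and from every input, $I$ leaves at least as much Shannon Entropy, guessing entropy and marginal guesswork as $S$ does.
\end{corollary}
\begin{proof}
By Theorem~\ref{tComplete}, (A) and (B), each $\CC(S)$ outscores $\CC(I)$. Negated Shannon Entropy is convex, and so gives a score. The sum $T_k(v,\pi)$ of the $k$ largest entries of $\pi$ is a score too, being a maximum of linear functions. With the definitions of \cite{MMM}, the guessing entropy of $\Delta$ is $\sum_{0\leq k<\#\HH}(1-T_k[\Delta])$, and its $\alpha$-marginal guesswork is the least $k\geq1$ with $T_k[\Delta]\geq\alpha$. Neither can decrease when the $T_k[\Delta]$ decrease.
\qed
\end{proof}

\section{Example: the two rounding programs}

The programs $P_2,P_4$ of \cite[\S6]{MMM} choose $\Vh$ uniformly from $\{1,2,3\}$, leak it randomly rounded to a multiple of $2$ or of $4$ respectively, and finally set $\Vv$ to its parity. Both have vulnerability $5/6$. Take $S=P_4$ and $I=P_2$.

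At $v=0$ they have the same single fraction, of weight $1/3$, and $K$ just sets $\Vh$ to $1$. At $v=1$, showing only the coordinates $h=1,3$, the partitions are
\[
 a_1,a_2=\tfrac{(3,1)}{12},\ \tfrac{(1,3)}{12}
 \qquad\text{and}\qquad
 b_1,b_2,b_3=\tfrac{(2,0)}{12},\ \tfrac{(2,2)}{12},\ \tfrac{(0,2)}{12}~.
\]
The best allocation has $r_{11}=r_{23}=7/13$ and $r_{12}=r_{22}=6/13$. Its errors are
\[
 e_1,e_2,e_3=\tfrac{(5,-7)}{156},\ \tfrac{(2,2)}{156},\ \tfrac{(-7,5)}{156}~,
 \qquad\text{so that}\quad E=\tfrac{1}{156}~.
\]
Thus $K$ draws the new secret from $(161,158,149)/468$ when $\Vh=1$, and from $(149,158,161)/468$ when $\Vh=3$. The vulnerabilities of $S;K$ and $I;K$ are then $784/1404$ and $787/1404$, which differ by $1/468=E/3$.

\section{Conclusion}

One minimisation decides between refinement and attack. If the least error is zero, the minimiser is a refinement. Otherwise its errors are the probabilities of a distinguishing assignment, measured from uniform, and the minimiser is the attacker's best strategy against the specification.

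\subsection*{Related techniques}

The argument of \S\ref{sComplete} contains a proof of the finite Blackwell--Sherman--Stein theorem \cite{Blackwell}. Step (E) is the familiar first-order condition at a nearest point, which also underlies the usual proof of hyperplane separation and the gain function of \cite{CFP}. Guessing $j$ on seeing the $j$th fraction of $I$ is the standard device, used in \cite{MMM,Buscemi}. Buscemi also uses the fact that errors sum to zero, in his case to show that errors which are all non-positive must vanish. What we add is the use of (D) to read the residual directly as a program, so that finding the witness and building the context are a single step.

The transformer of \S\ref{sScores} is an unnormalised version of that in \cite{AHMM}, with convex functions in place of concave ones, and (A) is Jensen's inequality. Contexts that keep a second secret correlated with the initial value of $\Vh$ require a richer semantics \cite{Collateral}. They are outside the theorem of \cite{MMM}, and we have not treated them.

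\begin{thebibliography}{8}

\bibitem{Blackwell}
D.~Blackwell.
Equivalent comparisons of experiments.
\emph{Ann.\ Math.\ Statist.} 24(2):265--272, 1953.

\bibitem{Collateral}
N.~Bordenabe, A.~McIver, C.~Morgan and T.~Rabehaja.
Compositional security and collateral leakage.
arXiv:1604.04983, 2016.

\bibitem{Correlated}
N.~Bordenabe and G.~Smith.
Correlated secrets in quantitative information flow.
In \emph{Proc.\ CSF}, pages 93--104, 2016.

\bibitem{Buscemi}
F.~Buscemi.
Degradable channels, less noisy channels, and quantum statistical morphisms: an equivalence relation.
arXiv:1511.08893, 2015.

\bibitem{CFP}
K.~Chatzikokolakis, N.~Fernandes and C.~Palamidessi.
Refinement orders for quantitative information flow and differential privacy.
\emph{J.\ Cybersecurity and Privacy} 1(1), 2021. doi:10.3390/jcp1010004.

\bibitem{MMM}
A.~McIver, L.~Meinicke and C.~Morgan.
Compositional closure for Bayes Risk in probabilistic noninterference.
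arXiv:1007.1054, 2010.

\bibitem{AHMM}
A.~McIver, C.~Morgan and T.~Rabehaja.
Abstract Hidden Markov Models: a monadic account of quantitative information flow.
\emph{Logical Methods in Computer Science} 15(1):36, 2019.

\bibitem{Channels}
A.~McIver, C.~Morgan, G.~Smith, B.~Espinoza and L.~Meinicke.
Abstract channels and their robust information-leakage ordering.
In \emph{Proc.\ POST}, LNCS 8414, pages 83--102, 2014.

\end{thebibliography}

\appendix
\section{Fresh hidden values cannot be avoided}\label{aFresh}

This appendix is not needed for Theorem~\ref{tMain}. It shows that the convention of \S\ref{sSyntax}, taken from \cite{MMM}, is forced. The idea is that a context confined to three hidden values can pose only decision problems with three actions, one of the weaker comparisons introduced by Blackwell \cite{Blackwell}.

Let $\HH=\{1,2,3\}$, let $u_1,u_2,u_3$ be the unit vectors, and put $p_i=(1,1,1)+u_i$. In units of $1/30$, consider the partitions
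\begin{align*}
 S:&\quad 2u_1,~2u_2,~2u_3,~2p_1,~2p_2,~2p_3\\
 I:&\quad b_0=(3,3,3),~~b_1=(1,3,3),~~b_2=(3,1,3),~~b_3=(3,3,1)~.
\end{align*}
Each is the output, from any input, of a program that leaves $\Vv$ alone and makes a probabilistic choice among assignments to $\Vh$. The score $\max(0,\,|\pi|-4\min_h\pi(h))$ totals $6$ units on $S$ and $9$ on $I$. By (A), therefore, $S\not\sqsubseteq I$.

However, merging any two fractions of $I$ does give a refinement of $S$. Up to permuting the coordinates there are two cases, one on each line:
\begin{align*}
 b_0+b_1&=2p_2+2p_3, & b_2&=u_1+2u_3+p_1, & b_3&=u_1+2u_2+p_1;\\
 b_1+b_2&=2u_3+p_1+p_2+p_3, & b_0&=u_1+p_2+p_3, & b_3&=u_1+2u_2+p_1.
\end{align*}
Let $f$ be a maximum of three linear functions of $\pi$. One of the three attains that maximum at two of the four $b_j$, and merging those two leaves the total of $f$ unchanged. So the inequality in (A) gives $Sf\geq If$.

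Call a score \emph{small} if at each $v$ it is a finite sum of such maxima. We have just shown that $Sf\geq If$ for every small $f$. By (\ref{eBack}) programs preserve smallness, and the scores used in (C) are small when $\Vh$ has three values. Steps (B) and (C) thus apply with small scores in place of all scores, and we obtain

\begin{proposition}
There are programs $S\not\sqsubseteq I$ over three hidden values such that $\CC(S)\preceq\CC(I)$ for every context $\CC$ that uses only those three values.
\end{proposition}

For this pair the context of \S\ref{sComplete} uses four values, which is therefore the least possible.

\end{document}
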